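\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\sg}{\mathfrak S}
\newcommand{\exc}{{\rm exc}}
\newcommand{\maj}{{\rm maj}}
\newcommand{\fix}{{\rm fix}}
\newcommand{\ch}{{\rm ch}}
\newcommand{\ex}{{\rm ex}_q}

\title[Total positivity of $q$-Eulerian numbers]{$q$-Eulerian Numbers: Total Positivity and Symmetric Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Enumerate the permutations of $i+j+1$ letters with $j$ excedances by major index, divide by $[i+j+1]_q!$, and place the result in position $(i,j)$ of an infinite matrix. We prove that every minor of this matrix is positive, for every $q>0$. We deduce this from a theorem on the Eulerian quasisymmetric functions of Shareshian and Wachs. In the corresponding array of these functions, each minor in the initial rows is an explicit sum of products of skew Schur functions, and every minor is a quotient of nonzero Schur positive functions. We give consequences for Smirnov words, the permutohedral variety and Chow rings of uniform matroids. We also show that all principal minors of the Eulerian square are positive, as predicted by a conjecture of Wang and Yang.
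\end{abstract}

\maketitle

\section{Introduction}

A real matrix is \emph{totally positive} if its minors are nonnegative, and \emph{strictly totally positive} if they are positive. Many arrays in enumerative combinatorics are totally positive because they count paths in a planar network. The Eulerian numbers have resisted this approach. Here we establish total positivity of all orders for an array of normalized Eulerian numbers, for its $q$-analog, and for every Schur nonnegative specialization of its symmetric function analog.

For $\sigma$ in the symmetric group $\sg_n$, let
\[
\exc(\sigma):=|\{i:\sigma(i)>i\}|,\qquad
\maj(\sigma):=\sum_{\sigma(i)>\sigma(i+1)}i,
\]
and let $\fix(\sigma)$ be the number of fixed points. For example, $\sigma=42513$ has $\exc(\sigma)=2$, $\maj(\sigma)=4$ and $\fix(\sigma)=1$. Put
\[
a_{n,j}(q,u):=\sum_{\substack{\sigma\in\sg_n\\ \exc(\sigma)=j}}q^{\maj(\sigma)}u^{\fix(\sigma)},
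\qquad a_{n,j}(q):=a_{n,j}(q,1).
\]
The integers $a_{n,j}(1)$ are the Eulerian numbers. Write $[n]_q:=1+q+\dots+q^{n-1}$, $[n]_q!:=[1]_q\cdots[n]_q$ and $\exp_q(z):=\sum_{n\ge0}z^n/[n]_q!$. Shareshian and Wachs \cite{sw1,sw2} found the generating function
\begin{equation}\label{qgf}
\sum_{n,j\ge0}a_{n,j}(q,u)\,t^j\frac{z^n}{[n]_q!}
=\frac{(1-tq)\exp_q(uz)}{\exp_q(tqz)-tq\exp_q(z)}.
\end{equation}

Total positivity has been studied for three arrangements of the Eulerian numbers. The first is the Toeplitz matrix of the sequence $(a_{n,j}(1))_j$ for fixed $n$. Its total positivity is equivalent to the theorem of Frobenius that the Eulerian polynomials are real-rooted. Br\"and\'en and Vecchi \cite{bv} extended this to a large class of polynomials, which includes those in (\ref{qgf}) with $u=1$ and $q>0$. The second is the triangle $(a_{n,j}(1))_{n,j}$. Brenti \cite{br} conjectured that it is totally positive, refinements were conjectured in \cite{cddgs}, and Mao \cite{mao} proved the nonnegativity of its minors of order at most three. The third is the \emph{Eulerian square} $(a_{i+j+1,j}(1))_{i,j\ge0}$, which Wang and Yang \cite{wy} conjectured to be strictly totally positive.

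Our results concern the square arrangement, with each entry divided by the factorial that accompanies it in (\ref{qgf}).

\begin{thm}\label{main}
For every real $q>0$, the matrix
\[
\left(\frac{a_{i+j+1,j}(q)}{[i+j+1]_q!}\right)_{i,j\ge0}
\]
is strictly totally positive.
\end{thm}

At $q=1$ this is the matrix
\[
\begin{pmatrix}
1/1!&1/2!&1/3!&1/4!&\cdots\\
1/2!&4/3!&11/4!&26/5!&\\
1/3!&11/4!&66/5!&302/6!&\\
1/4!&26/5!&302/6!&2416/7!&\\
\vdots&&&&\ddots
\end{pmatrix}
\]
of volumes of hypersimplices. We can also keep track of fixed points.

\begin{thm}\label{fixth}
For all real $q>0$ and $u>0$, the matrices
\[
\left(\frac{a_{i+j+1,j}(q,u)}{[i+j+1]_q!}\right)_{i,j\ge0}
\quad\text{and}\quad
\left(\frac{a_{i+j+2,j+1}(q,0)}{[i+j+2]_q!}\right)_{i,j\ge0}
\]
are strictly totally positive.
\end{thm}

Division by $[i+j+1]_q!$ is not a rescaling of rows and columns, and our results fall short of the conjectures of Brenti and of Wang and Yang. We do obtain the following part of the latter, with a $q$-analog.

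\begin{thm}\label{pd}
For every real $q>0$, every principal minor of the matrix $(a_{i+j+1,j}(q))_{i,j\ge0}$ is positive.
\end{thm}

In Section~\ref{symsec} we prove a symmetric function generalization of Theorem~\ref{main} and derive Theorems~\ref{main} and~\ref{fixth} from it. The key observation is that the formula of Shareshian and Wachs amounts to a matrix equation $KL=L^{T}K$, where $K$ is the square array and $L$ is a Jacobi--Trudi matrix. Thus $K$ is a symmetrizer of $L$, as studied by Taussky and Zassenhaus \cite{tz}. After this observation the proof is short and uses two known ideas. One is the positivity argument for production matrices \cite{clw,psz}. The other is the criterion of Gasca and Pe\~na \cite{gp}, in the subtraction-free form of Fomin and Zelevinsky \cite{fz}. We prove the versions that we need. Section~\ref{rep} contains consequences for representations and words, and Section~\ref{sq} contains the proof of Theorem~\ref{pd}.

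\section{Symmetric function generalization}\label{symsec}

Let $\Lambda$ be the ring of symmetric functions, with notation as in \cite{ec2}. We set $h_n=0$ for $n<0$, and $s_{\lambda/\mu}=0$ unless $\mu\subseteq\lambda$. An element of $\Lambda$ is \emph{Schur positive} if it is a nonnegative integer combination of Schur functions. Skew Schur functions are Schur positive, and so are sums and products of Schur positive functions.

Let $H(z):=\sum_{n\ge0}h_nz^n$. The Eulerian quasisymmetric functions $Q_{n,j}$ and their derangement versions $\tilde Q_{n,j}$ satisfy
\begin{equation}\label{swgf}
\begin{split}
\sum_{n,j\ge0}Q_{n,j}t^jz^n&=\frac{(1-t)H(z)}{H(tz)-tH(z)},\\
\sum_{n,j\ge0}\tilde Q_{n,j}t^jz^n&=\frac{1-t}{H(tz)-tH(z)};
\end{split}
\end{equation}
see \cite{sw1,sw2}. For our purposes these formulas may serve as definitions. Setting $t=w/z$ in the second one gives
\begin{equation}\label{Deq}
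D(z,w):=\sum_{i,j\ge0}\tilde Q_{i+j,j}z^iw^j=\frac{z-w}{zH(w)-wH(z)}.
\end{equation}
Equivalently,
\[
D(z,w)=\Big(1-\sum_{a,b\ge1}h_{a+b}z^aw^b\Big)^{-1}.
\]

For each integer $k\ge0$, define a matrix $K^{(k)}=(K^{(k)}_{i,j})_{i,j\ge0}$ over $\Lambda$ by
\begin{equation}\label{Kdef}
K^{(k)}(z,w):=\sum_{i,j\ge0}K^{(k)}_{i,j}z^iw^j
=D(z,w)\sum_{a,b\ge0}h_{a+b+k+1}z^aw^b .
\end{equation}
The right side is unchanged when $z$ and $w$ are exchanged, so $K^{(k)}$ is a symmetric matrix. For $k=0$ the last sum is $(H(z)-H(w))/(z-w)$, whence $1+zK^{(0)}(z,w)=H(z)D(z,w)$. For $k=1$ we have $1+zwK^{(1)}(z,w)=D(z,w)$. Therefore
\begin{equation}\label{k01}
K^{(0)}_{i,j}=Q_{i+j+1,j},\qquad K^{(1)}_{i,j}=\tilde Q_{i+j+2,j+1}.
\end{equation}
The other values of $k$ are interpreted in Section~\ref{rep}.

For a partition $\nu$ with at most $r$ parts, let $W^{(k)}_r(\nu)$ be the minor of $K^{(k)}$ with rows $0,1,\dots,r-1$ and columns
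\[
\nu_r<\nu_{r-1}+1<\dots<\nu_1+r-1.
\]
Every $r$-element set of columns arises from exactly one $\nu$. We write $\nu+(c^r)$ for $(\nu_1+c,\dots,\nu_r+c)$.

\begin{thm}\label{symth}
Let $k\ge0$.
\begin{enumerate}
\item We have $W^{(k)}_1(\nu)=h_{\nu_1+k+1}$ and, for $r\ge2$,
\begin{equation}\label{rec}
W^{(k)}_r(\nu)=\sum_{\kappa}W^{(k)}_{r-1}(\kappa)\;
s_{(\nu+((k+1)^r))/(\kappa+((k-1)^{r-1}))}.
\end{equation}
Here $\kappa$ runs over the partitions with at most $r-1$ parts if $k\ge1$, and over those with exactly $r-1$ parts if $k=0$. In particular, $W^{(k)}_r(\nu)$ is Schur positive and nonzero.
\item Every minor of $K^{(k)}$ is a quotient of two nonzero Schur positive functions.
\item Let $\rho:\Lambda\to\mathbb R$ be a ring homomorphism. If $\rho(s_\lambda)\ge0$ for all $\lambda$, then $\rho(K^{(k)})$ is totally positive. If $\rho(s_\lambda)>0$ for all $\lambda$, then it is strictly totally positive.
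\end{enumerate}
\end{thm}

For example, with $r=2$ and $\nu=\emptyset$, the cases $k=0$ and $k=1$ of (\ref{rec}) read
\begin{align*}
Q_{1,0}Q_{3,1}-Q_{2,0}Q_{2,1}&=h_1(h_3+h_2h_1)-h_2^2=h_2s_{11}+h_3s_1,\\
\tilde Q_{2,1}\tilde Q_{4,2}-\tilde Q_{3,1}\tilde Q_{3,2}&=h_2(h_4+h_2^2)-h_3^2=h_2s_{22}+h_3s_{21}+h_4s_2 .
\end{align*}

Until the end of the proof of Theorem~\ref{symth} we fix $k$ and omit it from the notation. Let $K_i$ be row $i$ of $K$. Define a row vector $v$ and a matrix $L$ by
\[
v:=(h_{j+k+1})_{j\ge0},\qquad L:=(h_{j+1-i})_{i,j\ge0}.
\]
Each column of $L$ has finitely many nonzero entries, so the vectors $vL^i$ are well defined.

\begin{prop}\label{krylov}
For all $i\ge0$, the vector $K_i-vL^i$ is a $\Lambda$-linear combination of the vectors $vL^l$ with $0\le l<i$.
\end{prop}

\begin{proof}
Setting $z=0$ in (\ref{Kdef}) gives $K_0=v$. By (\ref{Deq}) and (\ref{Kdef}),
\[
\big(zH(w)-wH(z)\big)K(z,w)=\sum_{n\ge1}h_{n+k}(z^n-w^n).
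\]
No monomial on the right is divisible by $zw$. Extracting the coefficient of $z^{i+1}w^{j+1}$, where $i,j\ge0$, we find that
\[
\sum_{l=0}^{j+1}K_{i,l}\,h_{j+1-l}=\sum_{l=0}^{i+1}h_{i+1-l}\,K_{l,j}.
\]
This is the equation $KL=L^TK$. Since $h_0=1$, it says that
\[
K_{i+1}=K_iL-\sum_{l=0}^{i}h_{i+1-l}K_l ,
\]
and the proposition follows by induction on $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symth}(1)]
For an $r$-element set $J=\{j_1<\dots<j_r\}$, write $W(J)$ for the minor of $K$ with rows $0,\dots,r-1$ and columns $J$. By Proposition~\ref{krylov}, unitriangular row operations turn $K_0,\dots,K_{r-1}$ into $v,vL,\dots,vL^{r-1}$. Hence $W(J)$ is also the minor of these $r$ vectors in the columns $J$.

The case $r=1$ is clear, so let $r\ge2$. The last $r-1$ of the vectors are obtained from $v,\dots,vL^{r-2}$ by multiplying by $L$. Expand each of them as a combination of the rows of $L$. The first vector $v$ is given by the formula for row $i$ of $L$ with $i=-k$. By the Cauchy--Binet formula,
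\begin{equation}\label{cb}
W(J)=\sum_{0\le i_2<\dots<i_r}W(\{i_2,\dots,i_r\})\,
\det\big(h_{j_b+1-i_a}\big)_{a,b=1}^r,
\end{equation}
where $i_1:=-k$. The sum is finite, because the determinant vanishes when $i_r>j_r+1$.

If $k=0$ and $i_2=0$, then the determinant has two equal rows. In all other cases $i_1<i_2<\dots<i_r$, and
\[
\lambda_b:=j_{r+1-b}+k+1-(r-b),\qquad \mu_a:=i_{r+1-a}+k-(r-a)
\]
define partitions $\lambda$ and $\mu$, with $\mu_r=0$. Since
\[
\lambda_b-\mu_a-b+a=j_{r+1-b}+1-i_{r+1-a},
\]
the Jacobi--Trudi identity shows that the determinant equals $s_{\lambda/\mu}$. Let $\nu$ and $\kappa$ be the partitions corresponding to $J$ and to $\{i_2,\dots,i_r\}$. Then $\lambda=\nu+((k+1)^r)$, $\mu=\kappa+((k-1)^{r-1})$ and $\kappa_{r-1}=i_2$. Thus (\ref{cb}) is (\ref{rec}).

By induction on $r$, every term of (\ref{rec}) is Schur positive. The term with $\kappa=(1^{r-1})$ is nonzero, again by induction, because there $\mu=(k^{r-1})\subseteq\lambda$.
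\end{proof}

Part (1) controls the minors in the initial rows. As $K$ is symmetric, it also controls those in the initial columns. The next lemma shows that this is enough. It is the criterion of \cite{gp,fz}, and the second step of its proof goes back to Fekete.

\begin{lem}\label{crit}
Let $P$ be a set of nonzero elements of a field, containing $1$ and closed under addition, multiplication and division. Let $M=(M_{i,j})_{i,j\ge0}$ be a matrix over this field. Suppose that, for every $r$, all minors of $M$ whose row set or column set is $\{0,\dots,r-1\}$ lie in $P$. Then all minors of $M$ lie in $P$.
\end{lem}

\begin{proof}
Write $[I|J]$ for the minor with rows $I$ and columns $J$, and put
\[
m_r(i,j):=[\,i,\dots,i+r-1\,|\,j,\dots,j+r-1\,],\qquad m_0(i,j):=1.
\]
By hypothesis $m_r(i,j)\in P$ if one of $i,j,r$ is zero. If all three are positive, the Desnanot--Jacobi identity gives
\[
m_r(i,j)=\frac{m_{r+1}(i-1,j-1)\,m_{r-1}(i,j)+m_r(i-1,j)\,m_r(i,j-1)}{m_r(i-1,j-1)} .
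\]
By induction on $i+j$, and on $r$ when $i+j$ is fixed, all the minors on the right lie in $P$. So every $m_r(i,j)$ lies in $P$.

For a general minor $[I|J]$ we use induction on $r=|I|$, and then on
\[
(\max I-\min I)+(\max J-\min J).
\]
We have dealt with the case in which $I$ and $J$ are both intervals. The hypothesis is invariant under transposition, so we may assume that $J$ is not an interval. Let $a=\min J$ and $c=\max J$, and choose $b\notin J$ with $a<b<c$. Let $S=J\setminus\{a,c\}$ and $I'=I\setminus\{\max I\}$. Writing $Sab$ for $S\cup\{a,b\}$, and so on, we have
\[
[I|J]\,[I'|Sb]=[I|Sab]\,[I'|Sc]+[I|Sbc]\,[I'|Sa].
\]
Indeed, this is a three-term Pl\"ucker relation for the submatrix with rows $I$ and columns $J\cup\{b\}$, with the column $(0,\dots,0,1)^T$ appended on the right. The five minors other than $[I|J]$ lie in $P$ by induction. Hence so does $[I|J]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{symth}(2) and (3)]
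In the field of fractions of $\Lambda$, let $P$ be the set of quotients of nonzero Schur positive functions. By part (1) and the symmetry of $K$, Lemma~\ref{crit} applies. This proves (2).

If $\rho(s_\lambda)>0$ for all $\lambda$, then $\rho$ is positive on every nonzero Schur positive function. By (2) it is positive on every minor of $K$.

Now suppose only that $\rho(s_\lambda)\ge0$ for all $\lambda$. For $\varepsilon>0$, define a homomorphism $\rho_\varepsilon$ by $\rho_\varepsilon(H(z))=e^{\varepsilon z}\rho(H(z))$. The coproduct formula for Schur functions gives
\[
\rho_\varepsilon(s_\lambda)=\sum_{\mu\subseteq\lambda}\rho(s_\mu)\,
\frac{f^{\lambda/\mu}\,\varepsilon^{|\lambda/\mu|}}{|\lambda/\mu|!},
\]
where $f^{\lambda/\mu}$ counts standard tableaux. All terms are nonnegative and the term $\mu=\emptyset$ is positive. Thus $\rho_\varepsilon(K)$ is strictly totally positive, and we let $\varepsilon\to0$.
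\end{proof}

We now specialize. Fix $q>0$ and let $\ex:\Lambda\to\mathbb R$ be the homomorphism with $\ex(h_n)=1/[n]_q!$. For a partition $\lambda$ of $n$,
\begin{equation}\label{exs}
\ex(s_\lambda)=\frac1{[n]_q!}\sum_{T}q^{\maj(T)}>0,
\end{equation}
where $T$ runs over the standard tableaux of shape $\lambda$. For $q<1$ this is \cite[Proposition~7.19.11]{ec2}. It holds for all $q>0$ because both sides are rational functions of $q$ without positive poles.

\begin{proof}[Proof of Theorems~\ref{main} and~\ref{fixth}]
Comparing (\ref{qgf}) with (\ref{swgf}), we get
\begin{equation}\label{spec}
\ex(Q_{n,j})=\frac{q^{-j}a_{n,j}(q)}{[n]_q!},\qquad
\ex(\tilde Q_{n,j})=\frac{q^{-j}a_{n,j}(q,0)}{[n]_q!}.
\end{equation}
By (\ref{k01}), the matrix of Theorem~\ref{main} and the second matrix of Theorem~\ref{fixth} are obtained from $\ex(K^{(0)})$ and $\ex(K^{(1)})$ by multiplying columns by powers of $q$. They are strictly totally positive by Theorem~\ref{symth}(3) and (\ref{exs}).

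For the remaining matrix, put
\[
B:=\big(u^{i-l}\ex(h_{i-l})\big)_{i,l\ge0},\qquad
C:=\big(\ex(\tilde Q_{l+j,j})\big)_{l,j\ge0}.
\]
By (\ref{qgf}), the $(i,j)$ entry of $BC$ is $q^{-j}a_{i+j,j}(q,u)/[i+j]_q!$. So we must show that each minor of $BC$ whose row set $I$ avoids $0$ is positive. Call its column set $J$.

The matrix $B$ is lower unitriangular, and it is totally positive by the Jacobi--Trudi identity. The matrix $C$ is block diagonal with blocks $(1)$ and $\ex(K^{(1)})$, so it is also totally positive. Thus all terms of the finite sum
\[
\det(BC)_{I,J}=\sum_{R}\det B_{I,R}\,\det C_{R,J}
\]
are nonnegative. Take $R=I$ if $0\notin J$, and $R=\{0\}\cup(I\setminus\{\min I\})$ if $0\in J$. In either case $B_{I,R}$ is triangular with positive diagonal, and $\det C_{R,J}$ is a minor of $\ex(K^{(1)})$, possibly the empty one. This term is positive.
\end{proof}

\section{Some representation theoretic and enumerative consequences}\label{rep}

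Let $X_n$ be the permutohedral variety of dimension $n-1$, on which $\sg_n$ acts, and let $\ch$ denote the Frobenius characteristic. A formula of Procesi and Stanley \cite{st}, combined with (\ref{swgf}), gives $\ch\,H^{2j}(X_n)=Q_{n,j}$; see \cite{sw1}. The ring $H^*(X_n)$ is the Chow ring of the Boolean matroid. More generally, let $U_{n,n+k}$ be the uniform matroid of rank $n$ on $n+k$ elements, and let $A^j(U_{n,n+k})$ be the degree $j$ part of its rational Chow ring. Formulas for these spaces and their characters appear in \cite{hrs,liao}. We need the following form.

\begin{prop}\label{chow}
If $n=i+j+1$, then $\ch\,A^j(U_{n,n+k})=K^{(k)}_{i,j}$.
\end{prop}

\begin{proof}
Let $E$ be the ground set. By \cite{fy}, the Chow ring has a basis consisting of the monomials $x_{F_1}^{b_1}\cdots x_{F_l}^{b_l}x_E^{\,b}$, where $l\ge0$, $\emptyset=F_0\subset F_1\subset\dots\subset F_l\subset E$, and
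\[
1\le b_s\le|F_s\setminus F_{s-1}|-1,\qquad 0\le b\le n-|F_l|-1.
\]
The group $\sg_{n+k}$ permutes this basis. Put $a_s=|F_s\setminus F_{s-1}|-b_s$ and $a=n-|F_l|-1-b$. The orbits in degree $j$ correspond to the choices of $a_s,b_s\ge1$ and $a,b\ge0$ with $a+\sum a_s=i$ and $b+\sum b_s=j$. Such an orbit has characteristic $h_{a_1+b_1}\cdots h_{a_l+b_l}h_{a+b+k+1}$. Summing, we obtain the coefficient of $z^iw^j$ in (\ref{Kdef}).
\end{proof}

Write $\circ$ for the induction product of representations of symmetric groups. Theorem~\ref{symth} now yields the following.

\begin{cor}
Let $k\ge0$, $0\le i_1<\dots<i_r$ and $0\le j_1<\dots<j_r$. Put $V_{i,j}:=A^j(U_{i+j+1,\,i+j+k+1})$, so that $V_{i,j}=H^{2j}(X_{i+j+1})$ when $k=0$. Consider the virtual representation
\[
V:=\sum_{\pi\in\sg_r}{\rm sgn}(\pi)\,V_{i_1,j_{\pi(1)}}\circ\dots\circ V_{i_r,j_{\pi(r)}} .
\]
There is a nonzero representation $V'$ of a symmetric group such that $V\circ V'$ is a nonzero representation. If $i_r=r-1$ or $j_r=r-1$, then $V$ itself is a nonzero representation, and its character is given by {\rm(\ref{rec})}.
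\end{cor}

\begin{proof}
The function $\ch\,V$ is a minor of $K^{(k)}$, and it is homogeneous. By Theorem~\ref{symth}(2), there are nonzero Schur positive $f$ and $g$ with $g\cdot\ch\,V=f$. Take $\ch\,V'$ to be a nonzero homogeneous component of $g$. The last assertion follows from Theorem~\ref{symth}(1) and the symmetry of $K^{(k)}$.
\end{proof}

Our next consequence involves no normalization. A \emph{Smirnov word} is a word over the positive integers in which adjacent letters are distinct. Its weight is the product of the variables $x_c$ over its letters $c$. By a formula of Carlitz, Scoville and Vaughan \cite{csv}, as explained in \cite{sw2}, the weights of the Smirnov words of length $n$ with $j$ descents sum to $\omega Q_{n,j}$. Here $\omega$ is the involution of $\Lambda$ sending $s_\lambda$ to $s_{\lambda'}$.

\begin{cor}
Let $x_1,\dots,x_m$ be nonnegative real numbers, and let $S_{i,j}$ be the total weight of the nonempty Smirnov words over $\{1,\dots,m\}$ with $i$ ascents and $j$ descents. Then $(S_{i,j})_{i,j\ge0}$ is totally positive. In particular, the numbers of such words form a totally positive matrix.
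\end{cor}

\begin{proof}
Such a word has length $i+j+1$. Apply Theorem~\ref{symth}(3) with $k=0$ and $\rho(f)=(\omega f)(x_1,\dots,x_m,0,0,\dots)$.
\end{proof}

\section{The Eulerian square}\label{sq}

In this section we remove the factorials from Theorem~\ref{main}, at the cost of restricting to principal minors. We use the Schur product theorem, which Wang and Yang \cite{wy} applied to the Narayana squares.

\begin{proof}[Proof of Theorem~\ref{pd}]
Let $G:=([i+j+1]_q!)_{i,j\ge0}$. We first check that every finite principal submatrix of $G$ is positive semidefinite. It suffices to show that $([n]_q!)_{n\ge0}$ is the moment sequence of a nonnegative random variable. For $q=1$ we have $n!=\int_0^\infty x^ne^{-x}\,dx$. For $q<1$, Euler's identity gives
\[
[n]_q!=\frac{(q;q)_\infty}{(1-q)^n\,(q^{n+1};q)_\infty}
=(q;q)_\infty\sum_{l\ge0}\frac{q^l}{(q;q)_l}\Big(\frac{q^l}{1-q}\Big)^n,
\]
where $(a;q)_l:=\prod_{0\le s<l}(1-aq^s)$. For $q>1$ we have $[n]_q!=q^{\binom n2}[n]_{1/q}!$. The numbers $q^{\binom n2}$ are the moments of a lognormal variable, so a product of two independent variables has the required moments.

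By (\ref{spec}), the matrix $(q^{-j}a_{i+j+1,j}(q))_{i,j\ge0}$ is the entrywise product of $G$ and $\ex(K^{(0)})$. The second factor is symmetric and strictly totally positive, so its finite principal submatrices are positive definite. The entrywise product of a positive definite matrix and a positive semidefinite matrix with positive diagonal is positive definite \cite[Section~7.5]{hj}. Hence all principal minors of the product are positive. Multiplying column $j$ by $q^j$ preserves this property.
\end{proof}

Two questions remain. The Schur product theorem gives no information on the nonprincipal minors of $(a_{i+j+1,j}(q))$, and we do not know whether they are all positive. At $q=1$ this is the rest of the conjecture of Wang and Yang. Also, the proof of Lemma~\ref{crit} uses division, so it does not show that an arbitrary minor of $K^{(k)}$ is itself Schur positive. We do not know whether the denominators in Theorem~\ref{symth}(2) can always be removed.

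\end{document}
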